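\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\boldsymbol u}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\vU}{\boldsymbol U}
\newcommand{\vW}{\boldsymbol W}
\newcommand{\vZ}{\boldsymbol Z}
\newcommand{\vF}{\boldsymbol F}
\newcommand{\vG}{\boldsymbol G}
\newcommand{\vf}{\boldsymbol f}
\newcommand{\vj}{\boldsymbol j}
\newcommand{\ve}{\boldsymbol e}
\newcommand{\bS}{\mathbb S}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bM}{\mathbb M}
\newcommand{\bP}{\mathbb P}
\newcommand{\E}{\mathcal E}
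\newcommand{\D}{\mathcal D}
\newcommand{\Res}{\mathcal R}
\newcommand{\ol}{\overline}
\newcommand{\intO}{\int_\Omega}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{The Osgood threshold for weak-strong uniqueness\\ in the pressureless Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the moduli of continuity of the velocity for which the pressureless Euler-Poisson system has the weak-strong uniqueness property. In any dimension, a solution with bounded density and Osgood continuous velocity determines the density, momentum, momentum flux and field of every dissipative measure-valued solution with the same data. Vacuum is allowed, and no equation is imposed there. For every non-Osgood modulus the statement fails in dimension two and higher; in dimensions two and three it fails already for bounded weak solutions. In dimension one, continuity of the velocity suffices for compactly supported densities. Finally, we show that oscillations of the density cannot be excluded, even for limits of smooth solutions.
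\end{abstract}

\section{Introduction}

Let $d\ge1$ and $T>0$, and let $\Omega$ be a bounded smooth domain in $\R^d$ or the flat torus. We study the system
\begin{equation}\label{eq:EP}
\begin{aligned}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)&=-\gamma\vr\vu-\vr\nabla\Phi_\vr-\vr\nabla V,\\
-\Delta\Phi_\vr&=\vr-M
\end{aligned}
\end{equation}
in $(0,T)\times\Omega$, with $\vu\cdot n=\nabla\Phi_\vr\cdot n=0$ on $\partial\Omega$. Here $\gamma\ge0$, $V\in C^2(\ol\Omega)$, the constant $M$ is the mean value of the density, and $\Phi_\vr$ has mean zero. The main example is the quadratic confinement $V=\frac12|x|^2$, considered by Carrillo, D\k{e}biec, Gwiazda and \'Swierczewska-Gwiazda \cite{CDGS}.

For a symmetric matrix $A$ put $\bM(A)=A-\frac12(\tr A)\mathbb I$. The identity
\begin{equation}\label{eq:maxwell}
-\vr\nabla\Phi_\vr=\Div\bM(\nabla\Phi_\vr\otimes\nabla\Phi_\vr)-M\nabla\Phi_\vr
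\end{equation}
gives a meaning to the Poisson force whenever the energy is finite. For smooth solutions the energy obeys
\[
\ddt\intO\Big(\frac12\vr|\vu|^2+\frac12|\nabla\Phi_\vr|^2+\vr V\Big)\dd x=-\gamma\intO\vr|\vu|^2\dd x .
\]

\subsection{Preliminaries and notation}

A \emph{modulus} is a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ which vanishes exactly at $0$. In particular $\omega(s)/s$ is non-increasing. It is an \emph{Osgood modulus} if
\[
\int_0^1\frac{\mathrm ds}{\omega(s)}=\infty .
\]
Examples near the origin are $s$, $s\log\frac1s$ and $s\log\frac1s\log\log\frac1s$.

Young measures $\nu=(\nu_{t,x})$ act on the variables $(s,\vv,\vF)\in[0,\infty)\times\R^d\times\R^d$, which stand for $(\vr,\vu,\nabla\Phi_\vr)$. As in \cite{CDGS}, they are non-negative and have mass at most one. A bar denotes the sum of the oscillation part and the concentration measure; for instance $\ol\vr=\langle\nu;s\rangle+m^\vr$ and $\ol{\vr\vu}=\langle\nu;s\vv\rangle+m^{\vr\vu}$. The pairing of a measure $\mu$ on $\ol\Omega$ with a continuous function $\varphi$ is written $\intO\mu\,\varphi$. A vector field is \emph{tangential} if its normal component vanishes on $\partial\Omega$. We write $\eta_\ep$ for a standard mollifier in $x$, supported in the ball of radius $\ep$. Functions and sets on the torus are identified with their periodic lifts, and all boundary conditions are then void.

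By a \emph{strong solution} we mean a triple $(r,\vU,\Phi_r)$ which solves \eqref{eq:EP} in the weak sense of Section~\ref{sec:def} and has the following regularity. The velocity $\vU\in C([0,T]\times\ol\Omega;\R^d)$ is tangential. The density $r\ge0$, $r\not\equiv0$, is weakly continuous from $[0,T]$ to $L^2(\Omega)$, and
\begin{equation}\label{eq:density}
\sup_{0\le t\le T}\|r(t)\|_{L^p(\Omega)}\le Cp\qquad\text{for all }2\le p<\infty .
\end{equation}
This covers bounded densities and densities with logarithmic singularities. The momentum equation says nothing about $\vU$ outside the support of $r$. The initial data are denoted by $(r_0,\vU_0)$.

\subsection{Main results and structure of the paper}

\begin{theorem}\label{thm:main}
Let $d\ge1$ and let $(r,\vU,\Phi_r)$ be a strong solution such that
\begin{equation}\label{eq:osgood}
|\vU(t,x)-\vU(t,y)|\le a(t)\,\omega(|x-y|)\qquad\text{for a.e.\ $t$ and all }x,y\in\ol\Omega,
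\end{equation}
where $a\in L^1(0,T)$ and $\omega$ is an Osgood modulus. Assume that
\begin{equation}\label{eq:B}
\text{each component of $\partial\Omega$ is either contained in $\supp r_0$ or disjoint from it.}
\end{equation}
Then every dissipative measure-valued solution with initial data $(r_0,\vU_0)$ satisfies, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{eq:id1}
\ol\vr=r,\qquad \ol{\vr\vu}=r\vU,\qquad \ol{\vr\vu\otimes\vu}=r\vU\otimes\vU,\qquad m^{\nabla\Phi\otimes\nabla\Phi}=0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:id2}
\begin{gathered}
\nu_{t,x}\text{ is concentrated on }\{s(\vv-\vU(t,x))=0,\ \vF=\nabla\Phi_r(t,x)\}\text{ for a.e.\ }x,\\
(m^\vr,m^{\vr\vu},m^{\vr\vu\otimes\vu})=(1,\vU,\vU\otimes\vU)\,(r-\langle\nu;s\rangle)\dd x .
\end{gathered}
\end{equation}
\end{theorem}

Condition \eqref{eq:B} holds on the torus, for positive densities, and for compactly supported densities. We do not know whether it can be removed. The Osgood condition, however, is optimal as soon as $d\ge2$.

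\begin{theorem}\label{thm:sharp}
Let $d\ge2$, $\Omega=B(0,2)$, $V=\frac12|x|^2$ and $\gamma\ge0$. Let $\omega$ be any modulus which is not Osgood. For some $T>0$ there are
\begin{itemize}
\item a strong solution with continuous, compactly supported density, which satisfies \eqref{eq:osgood} with constant $a$, and
\item a dissipative measure-valued solution with the same initial data and no concentrations, for which \eqref{eq:id1} fails.
\end{itemize}
If $d\in\{2,3\}$, these data also admit infinitely many bounded weak solutions satisfying the energy inequality.
\end{theorem}

In one dimension there is no threshold.

\begin{theorem}\label{thm:1d}
Let $\Omega$ be a bounded interval. Let $(r,\vU,\Phi_r)$ be a strong solution whose density is bounded and has compact support in $[0,T]\times\Omega$. Then the conclusions of Theorem~\ref{thm:main} hold without assumption \eqref{eq:osgood}.
\end{theorem}

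Thus, for bounded and compactly supported densities, a modulus $\omega$ guarantees weak-strong uniqueness if and only if $d=1$ or $\omega$ is Osgood. Our last result shows that \eqref{eq:id2} cannot be upgraded to a Dirac mass in the density variable.

\begin{theorem}\label{thm:osc}
Let $d\ge1$, $\Omega=B(0,2)$, $V=\frac12|x|^2$ and $\gamma\ge0$. For some $T>0$ there are smooth solutions $(r,\vU)$ and $(\vr^k,\vu^k)$, $k\in\mathbb N$, which are uniformly bounded and satisfy $\vr^k(0)=r_0\in C_c^\infty(\Omega)$ and $\vu^k(0)\to\vU_0$ uniformly, with the following property. A subsequence generates a dissipative measure-valued solution with data $(r_0,\vU_0)$ for which $\int_0^T\!\intO\langle\nu;|s-r|^2\rangle>0$.
\end{theorem}

The conclusions \eqref{eq:id1}--\eqref{eq:id2} were obtained in \cite[Theorem~1.2]{CDGS} for $d\le3$, $r,\vU\in C^1$, $\Phi_r\in C^2$ and $r>0$ on $\ol\Omega$. That work builds on \cite{CFGS} for weak solutions and on \cite{BDS} for the incompressible Euler equations. Positivity up to the boundary is a serious restriction under quadratic confinement: on an interval, or on a centred ball in dimension two or three with $\gamma>0$, no such solution exists (Remark~\ref{rem:vacuum}). More recently, Gwiazda, Reynolds, \'Swierczewska-Gwiazda and Wo\'znicki \cite{GRSW} proved weak-strong uniqueness and stability on the torus and in the whole space, with no reference to a generating sequence. They also include alignment forces. We treat neither alignment nor the whole space. Both \cite{CDGS} and \cite{GRSW} work with Lipschitz velocities.

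Some results beyond Lipschitz regularity are known for other models. Feireisl, Ghoshal and Jana \cite{FGJ} assume Besov regularity and a one-sided Lipschitz bound for isentropic flow. De Rosa, Inversi and Stefani \cite{DIS} allow an exponentially integrable symmetric gradient for a class of admissible weak solutions of the incompressible Euler equations. For the linear continuity equation, the Osgood condition is sufficient by \cite{AB} and sharp by \cite{CK}.

The difficulty in our setting is that the relative energy density is only a measure. It may sit exactly where $\nabla\vU$ is infinite, so integrability of $\nabla\vU$ does not help. We therefore never differentiate $\vU$. Given a tolerance $w$, we approximate $\vU$ within $w$ at a single time by a field with some Lipschitz constant $\lambda$. We let this field evolve under a mollified force for a time of order $1/\lambda$, and use it as a test function. Then we restart with a tolerance larger by a fixed factor. The relative energy also grows by at most a fixed factor in each step. The Osgood condition ensures that time $T$ is reached while the tolerance is still small.

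Several ingredients come from elsewhere. Relative energy inequalities with arbitrary test fields go back to Lions \cite{Lions}. Figalli and Kang \cite{FK} supplemented the pressureless relative energy with a transport distance; see also \cite{GRSW}. The class \eqref{eq:density} and the use of the second order structure of the characteristics are due to Miot \cite{Miot}, and a scale-dependent weight between positions and velocities appears in Iacobelli \cite{Iac}. Restarting from mollified data on short intervals resembles the gluing of Isett \cite{Isett}. The example in Theorem~\ref{thm:sharp} is inspired by the vortex sheet of Sz\'ekelyhidi \cite{Sz}. It uses the stress formula of Irving and Kirkwood \cite{IK} and, for its last assertion only, a convex integration result of Chen, Vasseur and Yu \cite{CVY}.

Section~\ref{sec:def} defines the solutions, and Section~\ref{sec:rel} computes the relative energy. The test fields are built in Section~\ref{sec:approx}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and Theorem~\ref{thm:1d} in Section~\ref{sec:1d}. Section~\ref{sec:ex} contains the two counterexamples.

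\section{Dissipative measure-valued solutions}\label{sec:def}

Consider a Young measure $\nu$ with $\langle\nu;s+s|\vv|^2+|\vF|^2\rangle\in L^\infty(0,T;L^1(\Omega))$, together with concentration measures on $\ol\Omega$ which are bounded and weakly-$*$ measurable in time. We require that
\begin{equation}\label{eq:compat}
\begin{pmatrix}m^\vr&(m^{\vr\vu})^{\mathsf T}\\ m^{\vr\vu}&m^{\vr\vu\otimes\vu}\end{pmatrix}\ge0,\qquad m^{\nabla\Phi\otimes\nabla\Phi}\ge0
\end{equation}
as symmetric matrix-valued measures. The measures $m^{\vr|\vu|^2}$ and $m^{|\nabla\Phi|^2}$ are the traces of $m^{\vr\vu\otimes\vu}$ and $m^{\nabla\Phi\otimes\nabla\Phi}$. We also require that $\langle\nu;\vF\rangle=\nabla\Phi$ for some $\Phi\in L^\infty(0,T;W^{1,2}(\Omega))$. We abbreviate
\[
\vj=\ol{\vr\vu},\qquad \bS=\ol{\vr\vu\otimes\vu},\qquad \bQ=\langle\nu;\vF\otimes\vF\rangle+m^{\nabla\Phi\otimes\nabla\Phi}.
\]
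These objects form a \emph{dissipative measure-valued solution} with data $(r_0,\vU_0)$ if the following hold for a.e.\ $\tau\in(0,T)$, where $M$ is the mean value of $r_0$.

\smallskip\noindent\emph{Continuity equation}: for all $\psi\in C^1([0,T]\times\ol\Omega)$,
\begin{equation}\label{eq:cont}
\intO\ol\vr\,\psi(\tau)-\intO r_0\psi(0)=\int_0^\tau\!\!\intO\ol\vr\,\partial_t\psi+\vj\cdot\nabla\psi .
\end{equation}
\emph{Momentum equation}: for all tangential $\varphi\in C^1([0,T]\times\ol\Omega;\R^d)$,
\begin{equation}\label{eq:mom}
\begin{split}
\intO\vj\cdot\varphi(\tau)-\intO r_0\vU_0\cdot\varphi(0)
=\int_0^\tau\!\!\intO{}&\vj\cdot\partial_t\varphi+(\bS-\bM(\bQ)):\nabla\varphi\\
&-(\gamma\vj+M\nabla\Phi+\ol\vr\,\nabla V)\cdot\varphi .
\end{split}
\end{equation}
\emph{Poisson equation}: for all $\vartheta\in C^1(\ol\Omega)$,
\begin{equation}\label{eq:poisson}
\intO\nabla\Phi(\tau)\cdot\nabla\vartheta=\intO(\ol\vr(\tau)-M)\vartheta .
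\end{equation}
\emph{Energy inequality}: with $\E_0$ the energy of $(r_0,\vU_0)$,
\begin{equation}\label{eq:energy}
\D(\tau):=\E_0-\gamma\int_0^\tau\!\!\intO\tr\bS-\intO\Big(\frac12\tr\bS+\frac12\tr\bQ+\ol\vr\,V\Big)(\tau)\ge0 .
\end{equation}

A \emph{weak solution} is a triple $(\vr,\vu,\Phi_\vr)$ for which \eqref{eq:cont}--\eqref{eq:poisson} hold with $\nu=\delta_{(\vr,\vu,\nabla\Phi_\vr)}$ and no concentrations. By density, \eqref{eq:poisson} extends to $\vartheta\in W^{1,p}(\Omega)$ with $p>\max(d,2)$.

\begin{remark}
This is the notion of \cite{CDGS}, with two points made explicit. First, test fields in \eqref{eq:mom} are tangential, since otherwise \eqref{eq:maxwell} produces a boundary term; this only enlarges the class of solutions. Second, \cite{CDGS} obtains the relations between concentration measures from a generating sequence. We postulate \eqref{eq:compat} instead. It holds for every generating sequence, because non-negative integrands have non-negative concentration measures. Its consequences
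\begin{equation}\label{eq:pos}
\begin{pmatrix}\ol\vr&\vj^{\mathsf T}\\ \vj&\bS\end{pmatrix}\ge0,\qquad \bQ\ge\nabla\Phi\otimes\nabla\Phi
\end{equation}
are all we need to identify $\ol\vr,\vj,\bS$ and $\bQ$. They also hold for the generalised Young measures of \cite{GRSW}.
\end{remark}

\section{Relative energy identity}\label{sec:rel}

Fix a strong solution and a dissipative measure-valued solution with the same data. Until the end of Section~\ref{sec:1d}, constants $C$ depend only on $\Omega,V,\gamma,T$ and the strong solution. Put
\[
\vf=-\nabla(\Phi_r+V).
\]
We extend $\vf$ and $\vU$ to $\R^d$ by reflection across $\partial\Omega$ and a cut-off. This preserves their moduli of continuity up to constants.

\begin{lemma}\label{lem:field}
We have $\Phi_r\in C^1([0,T]\times\ol\Omega)$, $\Phi_r(t)\in W^{2,p}(\Omega)$ for all $p<\infty$, and
\begin{equation}\label{eq:dtphi}
\intO\nabla\partial_t\Phi_r\cdot\nabla\vartheta=\intO r\vU\cdot\nabla\vartheta\qquad\text{for all }\vartheta\in W^{1,2}(\Omega).
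\end{equation}
If $0<w\le e^{-1}$ and $\lambda\ge\log\frac1w$, then
\begin{equation}\label{eq:force}
|\vf(t,x)-\vf(t,y)|\le C\lambda\,(w+\lambda|x-y|).
\end{equation}
\end{lemma}

\begin{proof}
We use the classical estimate $\|\nabla\Phi_r\|_{W^{1,p}}\le Cp\|r\|_{L^p}$, $p\ge2$, for the Neumann problem \cite{ADN,Yud}, and the boundedness of the Helmholtz projection in $L^p$. Both $r$ and $r\vU$ are weakly continuous in time with values in $L^p$. Let $\Theta(t)\in W^{1,p}$ have mean zero and solve $\intO\nabla\Theta\cdot\nabla\vartheta=\intO r\vU\cdot\nabla\vartheta$ for all $\vartheta$. The continuity equation gives $\Phi_r(t)=\Phi_r(0)+\int_0^t\Theta$. For $p>d$ the embedding $W^{1,p}\subset C(\ol\Omega)$ is compact, so $\Theta$ and $\nabla\Phi_r$ are continuous in $(t,x)$. This proves the first part.

By \eqref{eq:density} and Morrey's inequality, $|\vf(t,x)-\vf(t,y)|\le Cp^2|x-y|^{1-d/p}$ for $p\ge2d$. Take $p=2d\lambda$ and $\ep=w/\lambda$. Then $\log\frac1\ep\le2\lambda$, so $\ep^{-d/p}\le e$ and $|x-y|^{1-d/p}\le e(\ep+|x-y|)$.
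\end{proof}

For a continuous vector field $\vW$ define
\begin{align*}
\vj_{\vW}&=\vj-\ol\vr\,\vW, &\bS_{\vW}&=\bS-\vj\otimes\vW-\vW\otimes\vj+\ol\vr\,\vW\otimes\vW,\\
\ve&=\nabla\Phi-\nabla\Phi_r, &\bQ_{rel}&=\bQ-\nabla\Phi\otimes\nabla\Phi+\ve\otimes\ve .
\end{align*}
By \eqref{eq:pos} we have $\bQ_{rel}\ge\ve\otimes\ve$, and the block matrix formed from $\ol\vr,\vj_{\vW},\bS_{\vW}$ is non-negative. Hence, for continuous $\xi$ and $\vW'$,
\begin{equation}\label{eq:CS}
\Big|\intO\vj_{\vW}\cdot\xi\Big|^2\le\intO\ol\vr\,|\xi|^2\intO\tr\bS_{\vW},\qquad
\intO\tr\bS_{\vW'}\le2\intO\tr\bS_{\vW}+2\intO\ol\vr\,|\vW-\vW'|^2 .
\end{equation}
The relative energy is
\[
\E_{\vW}(t)=\frac12\intO\tr\bS_{\vW}+\frac12\intO\tr\bQ_{rel}+\D(t).
\]
We include the defect $\D$ so that estimates can be restarted at positive times.

\begin{proposition}\label{prop:rel}
Let $J\subset[0,T]$ be a non-degenerate compact interval and let $\vW\in C^1(J\times\ol\Omega;\R^d)$ be tangential. Put
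\[
\Res[\vW]=\partial_t\vW+(\vW\cdot\nabla)\vW+\gamma\vW-\vf .
\]
Then $\E_{\vW}$ agrees a.e.\ on $J$ with a Lipschitz function, with which we identify it, and
\begin{equation}\label{eq:rel}
\ddt\E_{\vW}=\intO(\bM(\bQ_{rel})-\bS_{\vW}):\nabla\vW-\gamma\tr\bS_{\vW}-\vj_{\vW}\cdot\Res[\vW]+r(\vW-\vU)\cdot\ve .
\end{equation}
If $0\in J$, then $\E_{\vW}(0)=\frac12\intO r_0|\vU_0-\vW(0)|^2$.
\end{proposition}

\begin{proof}
Extend $\vW$ to a tangential $C^1$ field on $[0,T]\times\ol\Omega$. For $\Psi\in W^{1,2}(\Omega)$ let
\[
b(\Psi)=\intO\bM(\nabla\Psi\otimes\nabla\Phi_r+\nabla\Phi_r\otimes\nabla\Psi):\nabla\vW .
\]
If $\Psi$ is smooth, the product rule and $\vW\cdot n=0$ give
\begin{align*}
b(\Psi)&=\intO\nabla\Psi\cdot\nabla(\vW\cdot\nabla\Phi_r)+\nabla\Phi_r\cdot\nabla(\vW\cdot\nabla\Psi)\\
&=\intO\nabla\Psi\cdot\nabla(\vW\cdot\nabla\Phi_r)+(r-M)\vW\cdot\nabla\Psi .
\end{align*}
The last formula extends to all $\Psi\in W^{1,2}$ by density. Now $\intO\bM(\bQ-\bQ_{rel}):\nabla\vW=b(\Phi)-\frac12b(\Phi_r)$. Using both Poisson equations with $\vartheta=\vW\cdot\nabla\Phi_r$, we obtain
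\[
\intO\bM(\bQ):\nabla\vW+M\nabla\Phi\cdot\vW=\intO\bM(\bQ_{rel}):\nabla\vW+\ol\vr\,\vW\cdot\nabla\Phi_r+r\vW\cdot\ve .
\]
Thus \eqref{eq:mom} with $\varphi=\vW$ reads
\[
\ddt\intO\vj\cdot\vW=\intO\vj\cdot(\partial_t\vW-\gamma\vW)+(\bS-\bM(\bQ_{rel})):\nabla\vW+\ol\vr\,\vf\cdot\vW-r\vW\cdot\ve .
\]
By \eqref{eq:poisson} and \eqref{eq:dtphi}, $\intO\ol\vr\,\partial_t\Phi_r=\intO r\vU\cdot\nabla\Phi$. Hence \eqref{eq:cont} and \eqref{eq:dtphi} yield
\begin{align*}
\ddt\intO\ol\vr\,\big(\tfrac12|\vW|^2-V-\Phi_r\big)&=\intO\ol\vr\,\vW\cdot\partial_t\vW+\vj\cdot\nabla\tfrac12|\vW|^2+\vj\cdot\vf-r\vU\cdot\nabla\Phi,\\
\ddt\intO\tfrac12|\nabla\Phi_r|^2&=\intO r\vU\cdot\nabla\Phi_r .
\end{align*}
Since $\intO\nabla\Phi\cdot\nabla\Phi_r=\intO\ol\vr\,\Phi_r$, the definition of $\D$ gives
\[
\E_{\vW}(t)=\E_0-\gamma\int_0^t\!\!\intO\tr\bS-\intO\vj\cdot\vW+\intO\ol\vr\,\big(\tfrac12|\vW|^2-V-\Phi_r\big)+\intO\tfrac12|\nabla\Phi_r|^2 .
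\]
This shows the Lipschitz continuity and gives the initial value. To obtain \eqref{eq:rel}, insert the three derivatives and use
\begin{align*}
\bS:\nabla\vW&=\bS_{\vW}:\nabla\vW+\vj_{\vW}\cdot(\vW\cdot\nabla)\vW+\vj\cdot\nabla\tfrac12|\vW|^2,\\
\tr\bS-\vj\cdot\vW&=\tr\bS_{\vW}+\vj_{\vW}\cdot\vW .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:ident}
For a.e.\ $t$ the following holds. If there are continuous fields $\vW_k$ with
\[
\E_{\vW_k}(t)+\intO r|\vW_k-\vU|^2(t)\to0,
\]
then $\D(t)=0$ and \eqref{eq:id1}--\eqref{eq:id2} hold at time $t$.
\end{lemma}

\begin{proof}
The non-negative terms of $\E_{\vW_k}$ which do not depend on $k$ must vanish. Thus $\D=0$ and
\[
0=\tr\bQ_{rel}=\langle\nu;|\vF-\nabla\Phi_r|^2\rangle+(1-\langle\nu;1\rangle)|\nabla\Phi_r|^2+\tr m^{\nabla\Phi\otimes\nabla\Phi}.
\]
This gives the assertions about the field. Also $\ve=0$, so $\ol\vr=r$ by \eqref{eq:poisson}. Now \eqref{eq:CS} gives $\tr\bS_{\vU}=0$. Both the oscillation part and the concentration part of the block matrix formed from $\ol\vr,\vj_{\vU},\bS_{\vU}$ are non-negative. In each of them the lower right block vanishes, and hence so does the off-diagonal block. The remaining assertions follow.
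\end{proof}

\section{Approximation of the strong solution}\label{sec:approx}

In this section and the next we assume \eqref{eq:osgood} and \eqref{eq:B}. By Osgood's theorem, $\vU$ has a flow of homeomorphisms $X(t,\cdot)$ of $\R^d$ with $X(0,\alpha)=\alpha$. Peano's theorem on the manifold $\partial\Omega$, together with uniqueness, shows that each component of $\partial\Omega$ is invariant. Put $K_t=X(t,\supp r_0)$.

We use the theorem of Ambrosio and Bernard \cite[Theorem~1]{AB}: if a bounded field on $\R^d$ satisfies \eqref{eq:osgood} with an Osgood modulus, then every bounded, weakly continuous family of signed measures solving the continuity equation is given by $\mu_t=X(t,\cdot)_\#\mu_0$.

\begin{lemma}\label{lem:newton}
We have $\supp r(t)=K_t$, and for every $\alpha\in K_0$ the trajectory $X=X(\cdot,\alpha)$ solves
\begin{equation}\label{eq:newton}
\ddot X+\gamma\dot X=\vf(t,X).
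\end{equation}
\end{lemma}

\begin{proof}
Extended by zero, $r$ solves the continuity equation in $\R^d$, so $r(t)=X(t,\cdot)_\#r_0$. By \eqref{eq:maxwell},
\begin{equation}\label{eq:momstrong}
\partial_t(r\vU)+\Div(r\vU\otimes\vU)=r(\vf-\gamma\vU)
\end{equation}
in $(0,T)\times\Omega$. To extend this to $\R^d$, multiply a test function by a cut-off depending on $\dist(x,\partial\Omega)/s$. The layer of width $s$ carries mass at most $C\sqrt s\,\|r\|_{L^2}$, and the normal velocity in it is at most $a(t)\omega(s)$. So the derivative of the cut-off contributes at most $C\omega(s)/\sqrt s$. This tends to zero along a sequence $s\to0$, because $\omega$ is Osgood.

The measures
\[
X(t,\cdot)_\#\Big[\Big(\vU_0+\int_0^t(\vf-\gamma\vU)(\tau,X(\tau,\cdot))\dd\tau\Big)r_0\Big]
\]
solve the same linear continuity equation as $r\vU$, with the same source and data. Hence they equal $r\vU$. This gives the integrated form of \eqref{eq:newton} for $r_0$-a.e.\ $\alpha$, and by continuity for all $\alpha\in K_0$.
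\end{proof}

Let $\beta$ be the signed distance to $\partial\Omega$, with $\nabla\beta=n$ on $\partial\Omega$. Put $\Gamma=\partial\Omega\cap K_0$ and $\Gamma'=\partial\Omega\setminus K_0$. By \eqref{eq:B} both sets are compact and invariant. So $\Gamma\subset K_t$, and there is $\beta_0\in(0,e^{-1}]$ such that $\dist(K_t,\Gamma')\ge3\beta_0$ for all $t$ and $\beta$ is smooth on $\{|\beta|\le\beta_0\}$. Differentiating $\beta(X)=0$ twice in time, we find
\begin{equation}\label{eq:wall}
(\vf-\gamma\vU)\cdot\nabla\beta+\nabla^2\beta:\vU\otimes\vU=0\qquad\text{on }[0,T]\times\Gamma .
\end{equation}

For $t\in[0,T]$ and $0<w\le\beta_0$ define
\[
\Lambda(t,w)=\min\Big\{\lambda\ge\log\tfrac1w:\ |\vU(t,x)-\vU(t,y)|\le w+\lambda|x-y|\text{ for all }x,y\in K_t\Big\}.
\]
Since $\vU$ is bounded and uniformly continuous, $\sup_t\Lambda(t,w)<\infty$ for each $w$.

\begin{proposition}\label{prop:test}
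There are constants $c_0\in(0,\frac12]$ and $C_0\ge1$ with the following property. Let $t_0\in[0,T)$, $0<w\le\beta_0$, and
\[
\lambda=\Lambda(t_0,w),\qquad J=[t_0,t_0+2c_0/\lambda]\cap[0,T],\qquad D(t,x)=w+\lambda\dist(x,K_t).
\]
Then there are a tangential field $\vW\in C^1(J\times\R^d;\R^d)$ and a function $\psi\in C^1(J\times\R^d)$ such that
\begin{enumerate}
\item[(a)] $\vW(t)$ and $\psi(t)$ are $C_0\lambda$-Lipschitz, and $|\vW-\vU|\le C_0w$ on $K_t$;
\item[(b)] $|\Res[\vW]|\le C_0\lambda D$;
\item[(c)] $\partial_t\psi+\vW\cdot\nabla\psi=0$ and $C_0^{-1}D\le\psi\le C_0D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\ep=w/\lambda$. Note that $\lambda\ge1$, so $\ep\le w\le\beta_0$.

\smallskip\noindent\emph{Step 1: a forced Burgers equation.} The functions
\[
\widetilde U_i(x)=\min\Big\{\|\vU\|_\infty,\ \min_{y\in K_{t_0}}\big(U_i(t_0,y)+\lambda|x-y|\big)\Big\}
\]
are bounded and $\lambda$-Lipschitz, and they differ from $U_i(t_0)$ by at most $w$ on $K_{t_0}$. By \eqref{eq:force}, the field $\vf_\ep=\vf*\eta_\ep$ satisfies $|\vf_\ep-\vf|\le C\lambda w$ and $|\nabla\vf_\ep|\le C\lambda^2$. Solve
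\[
\ddot Y+\gamma\dot Y=\vf_\ep(t,Y),\qquad Y(t_0,x)=x,\qquad\dot Y(t_0,x)=(\widetilde{\vU}*\eta_\ep)(x).
\]
Gronwall's lemma gives $|\nabla\dot Y|+\lambda|\nabla Y|\le C\lambda$ for $t-t_0\le1/\lambda$. If $c_0$ is small, then $|\nabla Y-\mathbb I|\le\frac12$ on $J$, so $Y(t,\cdot)$ is a diffeomorphism of $\R^d$. The field $\vW^0=\dot Y\circ Y^{-1}$ is $C^1$. With $\mathrm D_t=\partial_t+\vW^0\cdot\nabla$ it satisfies
\[
\mathrm D_t\vW^0+\gamma\vW^0=\vf_\ep,\qquad|\vW^0|\le C,\qquad|\nabla\vW^0|\le C\lambda .
\]
Along a trajectory \eqref{eq:newton}, the difference $z=\vW^0(t,X)-\dot X$ solves
\begin{equation}\label{eq:z}
\dot z=\vf_\ep-\vf-\gamma z-(z\cdot\nabla)\vW^0,
\end{equation}
and $|z(t_0)|\le Cw$. Therefore $|\vW^0-\vU|\le Cw$ on $K_t$ for $t\in J$.

\smallskip\noindent\emph{Step 2: the boundary.} In the layer $\{\dist(x,\Gamma)\le\ep\}$ put $q=\vW^0\cdot\nabla\beta$. Then
\[
\mathrm D_tq=(\vf_\ep-\gamma\vW^0)\cdot\nabla\beta+\nabla^2\beta:\vW^0\otimes\vW^0 .
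\]
If $x'\in\Gamma\subset K_t$ is the point nearest to $x$, then $|\vW^0(x)-\vU(x')|\le Cw$ and $|\vf_\ep(x)-\vf(x')|\le C\lambda w$. From $\vU\cdot n=0$ and \eqref{eq:wall} we deduce
\[
|q|\le Cw,\qquad|\nabla q|\le C\lambda,\qquad|\mathrm D_tq|\le C\lambda w .
\]
Fix $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$. Let $\vZ=\chi(\beta/\ep)\,q\nabla\beta$ in the layer and $\vZ=0$ elsewhere. Since $|\mathrm D_t(\beta/\ep)|=|q|/\ep\le C\lambda$, the field $\vZ$ obeys the same three bounds as $q$.

Fix a smooth function $\theta$ which vanishes on $\Gamma'$ and equals $1$ outside the $\beta_0$-neighbourhood of $\Gamma'$. Then $\vW=\theta\vW^0-\vZ$ is tangential and satisfies (a). Outside that neighbourhood,
\[
\Res[\vW]=\vf_\ep-\vf-\mathrm D_t\vZ-(\vZ\cdot\nabla)\vW-\gamma\vZ,
\]
which is bounded by $C\lambda w$. Inside it, $|\Res[\vW]|\le C\lambda$ and $D\ge\beta_0$. This proves (b).

\smallskip\noindent\emph{Step 3: the weight.} Let $\psi$ be transported by $\vW$, with $\psi(t_0)=D(t_0)*\eta_{\ep/2}$. Then $|\psi(t_0)-D(t_0)|\le w/2$ and $|\nabla\psi(t_0)|\le\lambda$. On $J$, the flow of $\vW$ starting at $t_0$ is bi-Lipschitz with constant $C$. By (a) and Gronwall's lemma, it maps $X(t_0,\alpha)$ to a point within $C\ep$ of $X(t,\alpha)$, for every $\alpha\in K_0$. Hence $D$ changes by at most a constant factor along this flow. The claims about $\psi$ follow.
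\end{proof}

\begin{remark}\label{rem:vacuum}
Let $V=\frac12|x|^2$ and $r_0>0$ on $\ol\Omega$. Then \eqref{eq:wall} says that $x\cdot n=\nabla^2\beta:\vU\otimes\vU$ on $\partial\Omega$. On an interval this would put both endpoints at the origin. On the ball $B(0,R)$ it gives $|\vU|=R$ on the boundary. For $d=3$ this contradicts the hairy ball theorem. For $d=2$ the tangential velocity is a non-zero constant, and integrating the tangential part of \eqref{eq:newton} over the circle gives $\gamma=0$. So in these cases it is essential to allow vacuum.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

By Lemma~\ref{lem:mod1} in the Appendix we may assume that $\omega(s)\ge s\log\frac1s$ for $s\le e^{-1}$. We may also assume $a\ge1$.

Let $c\in(0,c_0]$ be small and $B\ge e$ be large; both will depend only on the quantities listed at the start of Section~\ref{sec:rel}. Given $0<w_*\le\min(\beta_0,1/B)$ and $N\in\mathbb N$, put $w_k=B^{k-N}w_*$ for $0\le k\le N$. Starting from $t_0=0$, and as long as $t_k<T$ and $k<N$, define
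\[
\lambda_k=\Lambda(t_k,w_k),\qquad\ep_k=\frac{w_k}{\lambda_k},\qquad t_{k+1}=t_k+\frac c{\lambda_k}.
\]

\noindent\emph{Step 1: if $N$ is large, then $t_k\ge T$ for some $k\le N$.} Suppose instead that $t_N<T$. We claim that
\begin{equation}\label{eq:cost}
\int_{\ep_k}^{\ep_k+\ep_{k+1}}\frac{\mathrm ds}{\omega(s)}\le\frac{4B}c\int_{t_k}^{t_{k+2}}a(t)\dd t\qquad\text{for }0\le k\le N-2 .
\end{equation}
Put $\mu=\log(1/w_k)$. Then $\lambda_k\ge\mu$. Also $\lambda_{k+1}\ge\mu/2$, because $w_{k+1}\le1/B$.

If $\lambda_k=\mu$, then $\ep_{k+1}\le2B\ep_k$. The left-hand side of \eqref{eq:cost} is then at most
\[
\frac{2B\ep_k}{\omega(\ep_k)}\le\frac{2B}{\log(1/\ep_k)}\le\frac{2B}\mu=\frac{2B}c(t_{k+1}-t_k),
\]
and the claim holds.

If $\lambda_k>\mu$, then by compactness equality holds in the definition of $\Lambda$ for some pair of points of $K_{t_k}$. Let $\xi(t)$ be the difference of the two trajectories through these points, so that
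\[
v:=|\dot\xi(t_k)|=w_k+\lambda_k|\xi(t_k)| .
\]
Put $y=w_k+\mu|\xi|+|\dot\xi|$. By \eqref{eq:newton} and \eqref{eq:force}, $|\ddot\xi|\le C\mu y$, and hence $\dot y\le C\mu y$. Moreover $y(t_k)\le2v$ and $t_{k+2}-t_k\le3c/\mu$. We fix $c$ so small that these bounds imply $|\dot\xi(t)-\dot\xi(t_k)|\le v/2$ on $[t_k,t_{k+2}]$. On this interval,
\[
|\dot\xi(t)|\ge\frac v2,\qquad|\xi(t)|\le2v\tau,\qquad\text{where }\tau=\frac1{\lambda_k}+t-t_k .
\]
By \eqref{eq:osgood}, the monotonicity of $\omega(s)/s$ and $v\ge w_k$,
\[
a(t)\ge\frac v{2\omega(2v\tau)}\ge\frac{w_k}{4\omega(w_k\tau)} .
\]
Substitute $s=w_k\tau$ and note that $w_k(t_{k+2}-t_k)\ge c\ep_{k+1}/B$. Since $1/\omega$ is non-increasing,
\[
\int_{t_k}^{t_{k+2}}a\dd t\ge\frac14\int_{\ep_k}^{\ep_k+c\ep_{k+1}/B}\frac{\mathrm ds}{\omega(s)}\ge\frac c{4B}\int_{\ep_k}^{\ep_k+\ep_{k+1}}\frac{\mathrm ds}{\omega(s)} .
\]
This proves \eqref{eq:cost}. Summing over $k$ gives
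\[
\int_{\ep_0}^{\ep_{N-1}}\frac{\mathrm ds}{\omega(s)}\le\frac{8B}c\|a\|_{L^1(0,T)} .
\]
Here $\ep_0\le B^{-N}w_*$. On the other hand, $\ep_{N-1}$ has a positive lower bound independent of $N$, since $w_{N-1}=w_*/B$. For large $N$ this contradicts the Osgood condition.

\medskip\noindent\emph{Step 2: the estimate on one interval.} Fix such an $N$. For each $k$ with $t_k<T$, let $J_k,\vW_k,\psi_k$ be given by Proposition~\ref{prop:test} for $(t_k,w_k)$. By Step~1 the intervals $J_k$ cover $[0,T]$. On $J_k$ consider
\[
H_k=\E_{\vW_k}+\intO\ol\vr\,\psi_k^2,
\]
identified with its Lipschitz representative. The total mass is constant and positive, so $w_k^2\le CH_k$. By \eqref{eq:cont} and (c),
\[
\ddt\intO\ol\vr\,\psi_k^2=2\intO\psi_k\,\vj_{\vW_k}\cdot\nabla\psi_k .
\]
We have $|\Res[\vW_k]|+|\psi_k\nabla\psi_k|\le C\lambda_k\psi_k$. So by \eqref{eq:CS}, this term and the residual term in \eqref{eq:rel} are at most $C\lambda_kH_k$. The same bound holds for the terms containing $\nabla\vW_k$, since $\bS_{\vW_k}$ and $\bQ_{rel}$ are non-negative. Finally,
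\[
\Big|\intO r(\vW_k-\vU)\cdot\ve\Big|\le C_0w_k\|r\|_{L^2}\|\ve\|_{L^2}\le CH_k .
\]
Thus $H_k'\le C\lambda_kH_k$. As $|J_k|\le1/\lambda_k$, we obtain
\begin{equation}\label{eq:onestep}
h_k:=\max_{J_k}H_k\le CH_k(t_k).
\end{equation}

\noindent\emph{Step 3: passing to the next interval.} Let $t_{k+1}<T$ and $B\ge2C_0$. By (a), for $x,y\in K_{t_{k+1}}$,
\[
|\vU(t_{k+1},x)-\vU(t_{k+1},y)|\le2C_0w_k+C_0\lambda_k|x-y|\le w_{k+1}+C_0\lambda_k|x-y| .
\]
Hence $\lambda_{k+1}\le C_0\lambda_k$. Comparing $\vW_k$ and $\vW_{k+1}$ with $\vU$ at a nearest point of $K_t$, we get
\[
|\vW_{k+1}-\vW_k|+\psi_{k+1}\le C\big(w_{k+1}+\lambda_k\dist(\cdot,K_t)\big)\le C(w_{k+1}+\psi_k)
\]
for $t$ in the non-degenerate interval $J_k\cap J_{k+1}$. By \eqref{eq:CS}, $H_{k+1}\le C(H_k+w_{k+1}^2)$ a.e.\ on this interval, and by continuity at $t_{k+1}$. Also $H_0(0)\le Cw_0^2$, because $r_0$ is supported in $K_0$. Together with \eqref{eq:onestep} this gives
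\[
h_0\le C_1w_0^2,\qquad h_{k+1}\le C_1(h_k+w_{k+1}^2),
\]
where $C_1$ does not depend on $B$, $N$ or $w_*$. We fix $B$ so that also $B^2\ge2C_1$. By induction, $h_k\le2C_1w_k^2\le2C_1w_*^2$.

Consequently, for a.e.\ $t$ there is a continuous field $\vW$ with $\E_{\vW}(t)+\intO r|\vW-\vU|^2(t)\le Cw_*^2$. Let $w_*\to0$ along a sequence and apply Lemma~\ref{lem:ident}. This proves Theorem~\ref{thm:main}.\qed

\begin{remark}
The proof works with any compact set $K_0\subset\ol\Omega$ which contains $\supp r_0$, satisfies \eqref{eq:B} in place of $\supp r_0$, and whose trajectories obey \eqref{eq:newton}. In particular \eqref{eq:B} is not needed if $\vU$ solves the velocity equation in the vacuum as well, since one may then take $K_0=\ol\Omega$.
\end{remark}

\section{The one-dimensional case}\label{sec:1d}

We prove Theorem~\ref{thm:1d}. Now $\vf$ is Lipschitz in $x$, and \eqref{eq:momstrong} holds on $\R$ because $r$ has compact support.

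Let $t_0$ be the largest time such that \eqref{eq:id1}, \eqref{eq:id2} and $\D=0$ hold a.e.\ on $(0,t_0)$, and suppose that $t_0<T$. Every test field $\vW$ then satisfies $\E_{\vW}(t_0)=\frac12\intO r|\vU-\vW|^2(t_0)$. For $t_0=0$ this is part of Proposition~\ref{prop:rel}. For $t_0>0$ it follows by extending $\vW$ to earlier times and using continuity. We shift time so that $t_0=0$. It suffices to prove the conclusion on some interval $(0,t_1)$.

\medskip\noindent\emph{Step 1: a one-sided bound.} We use the mass variable, as in \cite{BG}. The function $\mathfrak m(t,x)=\int_{-\infty}^xr(t,y)\dd y$ is Lipschitz and satisfies $\partial_t\mathfrak m+\vU\partial_x\mathfrak m=0$ a.e. For $0<m<\intO r_0$ let $X(t,m)=\min\{x:\mathfrak m(t,x)\ge m\}$. Then
\[
\int r\,\varphi(x,\mathfrak m)\dd x=\int\varphi(X,m)\dd m
\]
for continuous $\varphi$. For $g\in C^1(\R)$, test the continuity equation with $xg(\mathfrak m)$ and \eqref{eq:momstrong} with $g(\mathfrak m)$. These Lipschitz test functions are admissible, since $r$ and $\vU$ are bounded. As $g$ is arbitrary, we can modify $X(t,\cdot)$ on a null set for each $t$ so that
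\[
\dot X=\vU(t,X),\qquad\ddot X+\gamma\dot X=\vf(t,X)\qquad\text{for a.e.\ }m .
\]
For $m<m'$ the difference $\xi=X(\cdot,m')-X(\cdot,m)$ solves $\ddot\xi+\gamma\dot\xi=k(t)\xi$ with $|k|\le C$. For a small fixed $t_1$ we therefore have $\xi(t_1)=A_1\xi(0)+A_2\dot\xi(0)$ with $A_1\le2$ and $A_2\ge t_1/2$. For a.e.\ pair, $\xi(0)$ and $\xi(t_1)$ are non-negative, so $\dot\xi(0)\ge-C\xi(0)$. By continuity, $\vU_0+Cx$ is non-decreasing on $\supp r_0$.

\medskip\noindent\emph{Step 2: the test field.} Let $I\subset\Omega$ be a compact interval whose interior contains $\supp r(t)$ for all $t$. Let $\widetilde U$ equal $\vU_0$ on $\supp r_0$, vanish outside the interior of $I$, and interpolate affinely on the remaining intervals. It is continuous and $\widetilde U'\ge-C$, so it has bounded variation. Put
\[
o_\ep=\ep+\sup_{|x-y|\le\ep}|\widetilde U(x)-\widetilde U(y)|,\qquad W_0=\widetilde U*\eta_\ep .
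\]
Then $-C\le W_0'\le\lambda:=Co_\ep/\ep$, and
\[
\|W_0-\widetilde U\|_{L^2}^2\le\|W_0-\widetilde U\|_{L^\infty}\|W_0-\widetilde U\|_{L^1}\le C\ep o_\ep .
\]
Take $\theta\in C_c^\infty(\Omega)$ equal to $1$ near $I$, and solve
\[
\partial_tW+W\partial_xW+\gamma W=(\theta\vf)*\eta_\ep,\qquad W(0)=W_0 .
\]
Along characteristics, $p=\partial_xW$ satisfies $|\dot p+p^2+\gamma p|\le C$. By comparison, after decreasing $t_1$ independently of $\ep$, a $C^1$ solution exists on $[0,t_1]$ and
\begin{equation}\label{eq:riccati}
|W|\le C,\qquad-C\le\partial_xW\le\frac1{t+1/\lambda}+C .
\end{equation}
For small $\ep$ it vanishes on $\partial\Omega$, since the characteristics starting there are constant. The analogue of \eqref{eq:z} and the lower bound in \eqref{eq:riccati} give $|z(t)|\le C(|z(0)|+\ep)$ along $X(\cdot,m)$. Integrating in $m$, we find
\[
\intO r|W-\vU|^2\le C\ep o_\ep .
\]
Let $\psi$ be transported by $W$ from a fixed smooth function $\psi(0)\ge0$, which vanishes on $I$ and equals $1$ near the closure of $\{\theta\ne1\}$. By \eqref{eq:riccati}, $|\partial_x\psi|\le C$. If $t_1$ is small, then $\psi=1$ on $\{\theta\ne1\}$, and hence $|\Res[W]|\le C(\ep+\psi)$.

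\medskip\noindent\emph{Step 3: conclusion.} Let $H=\E_W+\intO\ol\vr\,\psi^2+\ep o_\ep$, so that $H(0)\le C\ep o_\ep$. In one dimension $\bM(\bQ_{rel})=\frac12\bQ_{rel}$. Therefore \eqref{eq:riccati} gives
\[
\intO(\bM(\bQ_{rel})-\bS_W)\,\partial_xW\le\Big(\frac1{t+1/\lambda}+C\Big)\E_W .
\]
By \eqref{eq:CS}, Step~2 and the boundedness of $r$, all other terms in $H'$ are at most $CH$. It follows that
\[
H(t)\le C(1+\lambda t)\,\ep o_\ep\le Co_\ep^2\qquad\text{on }[0,t_1].
\]
The right-hand side tends to zero with $\ep$, and Lemma~\ref{lem:ident} completes the proof.\qed

\section{Optimality}\label{sec:ex}

\subsection{Non-Osgood velocities}

We prove Theorem~\ref{thm:sharp}. The strong solution is a rotating ring with a shear layer. To obtain a second solution, we add a weak repulsion between particles which approach each other across the layer. This force is minus the divergence of a non-negative stress, and it removes enough kinetic energy to pay for that stress.

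\medskip\noindent\emph{Step 1: the setting.} Write points as $x=(y,\theta)$, where $\theta$ is the polar angle of $(x_1,x_2)$ and
\[
y=\Big(\sqrt{x_1^2+x_2^2},x_3,\dots,x_d\Big)\in\R^{d-1}.
\]
A vector field $\vG$ which commutes with rotations in $\theta$ has a meridional part $G^y\in\R^{d-1}$ and an azimuthal part $G^\theta$, both functions of $y$. Let $A\subset\R^{d-1}$ be the closed ball of radius $\frac14$ about the first basis vector $e_1$. Let $r_0=r_0(y)\ge0$ be smooth, supported in $\{|y-e_1|\le\frac18\}$, and equal to $1$ near $e_1$.

Let $g\le\omega$ be the non-Osgood modulus given by Lemma~\ref{lem:mod2}. Particles with label $\alpha\in A$ start with zero meridional velocity and with angular momentum
\[
\ell_0(\alpha)=g\big((\alpha_1-1)_+\big).
\]
By that lemma, $\ell_0^2\in C^{1,1/2}(A)$. For $\kappa\in(0,1]$ define $h=h(t)$ by $\int_0^h\mathrm ds/g(s)=\kappa t$. Then
\begin{equation}\label{eq:h}
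h(0)=0,\qquad h(t)>0\text{ for }t>0,\qquad\dot h=\kappa g(h).
\end{equation}
Below, all constants and all smallness conditions on $T$ are independent of $\kappa$.

Fix non-negative, non-zero functions $\zeta\in C_c^\infty(\{|y|<\frac14\})$ and $\chi\in C_c^\infty(1,2)$. Given a curve $y_*(t)$ close to $e_1$, define for $x=(y,\theta)$ and $x'=(y',\theta')$
\[
\sigma_+(t,x,x')=h^4\,\zeta\Big(\frac{y-y_*}h-e_1\Big)\,\zeta\Big(\frac{y'-y_*}h+e_1\Big)\,\chi\Big(\frac{\theta'-\theta}h\Big),
\]
where $\theta'-\theta$ is taken in $(-\pi,\pi]$ and $\sigma_+=0$ at $t=0$. Put $\sigma(t,x,x')=\sigma_+(t,x,x')+\sigma_+(t,x',x)$. For an axisymmetric density $\vr$, the acceleration
\begin{equation}\label{eq:G}
\vG(t,x)=\intO\sigma(t,x,x')\,(x-x')\,\vr(t,x')\dd x'
\end{equation}
commutes with rotations in $\theta$. We shall solve \eqref{eq:EP} with the additional force $\vr\vG$. The same construction with $\sigma=0$ gives the strong solution.

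\medskip\noindent\emph{Step 2: existence.} Let $\mathcal Y$ be the set of maps $Y:[0,T]\times A\to\R^{d-1}$ with
\[
Y(0,\alpha)=\alpha,\qquad\|Y(t)-Y(t')\|_{C^{1,1/2}(A)}\le|t-t'| .
\]
It is convex and compact in $C([0,T];C^1(A))$. For small $T$, each $Y(t)$ is a diffeomorphism onto its image. Given $Y\in\mathcal Y$, define an axisymmetric density by
\[
\vr(t,Y(t,\alpha))=\frac{r_0(\alpha)\,\alpha_1}{Y_1\det\nabla Y},
\]
extended by zero. It has the same mass as $r_0$ and is bounded in $C^{1/2}(\ol\Omega)$. By the Schauder estimate for the Neumann problem \cite{Nardi}, the force $\vf_\vr=-\nabla\Phi_\vr-x$ is bounded in $C^{1,1/2}(\ol\Omega)$. Put $y_*(t)=Y(t,e_1)$ and define $\vG$ by \eqref{eq:G}. Then $\|\vG(t)\|_{C^2}\le Ch^2$. For small $T$,
\begin{equation}\label{eq:labels}
\zeta\Big(\frac{Y(t,\alpha)-y_*}h\mp e_1\Big)\ne0\quad\Longrightarrow\quad|\alpha-e_1\mp he_1|\le\frac h2 .
\end{equation}
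Next define
\[
q=e^{\gamma t}Y_1G^\theta(t,Y),\qquad\ell_1=\int_0^tq\dd\tau,\qquad\ell=e^{-\gamma t}(\ell_0+\ell_1).
\]
We have $\|q(t)\|_{C^{1,1/2}}\le Ch^2$. By \eqref{eq:labels}, $q(t)$ vanishes where $|\alpha_1-1|<h/2$. On $\{|\alpha_1-1|\ge h/4\}$, the function $\ell_0$ and its first two derivatives are bounded by $Ch^{-5/4}$. Hence $\ell_0q(t)$ is bounded in $C^{1,1/2}(A)$, uniformly in $t$. The same is then true of $\ell_0\ell_1$ and of $\ell^2$.

Let $\widetilde Y$ solve
\begin{equation}\label{eq:fixed}
\partial_t^2\widetilde Y+\gamma\partial_t\widetilde Y=f_\vr^y(t,Y)+G^y(t,Y)+\frac{\ell^2}{Y_1^3}e_1,\qquad\widetilde Y(0,\alpha)=\alpha,\quad\partial_t\widetilde Y(0,\alpha)=0 .
\end{equation}
The right-hand side is bounded in $C^{1,1/2}(A)$, uniformly in $t$ and $Y$. So $\|\partial_t\widetilde Y\|_{C^{1,1/2}}\le CT$, and $\widetilde Y\in\mathcal Y$ for small $T$. If $Y^k\to Y$ in $\mathcal Y$, then the densities converge uniformly, and so do the right-hand sides of \eqref{eq:fixed}. By compactness, $\widetilde Y^k\to\widetilde Y$ in $\mathcal Y$. Schauder's fixed point theorem gives $Y$ with $\widetilde Y=Y$.

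Let the particles rotate with angular velocity $\dot\theta=\ell/Y_1^2$. Equation \eqref{eq:fixed} and the identity $\dot\ell+\gamma\ell=Y_1G^\theta$ are then the equation $\ddot X+\gamma\dot X=\vf_\vr+\vG$ in cylindrical coordinates. Moreover $\vr(t)=X(t,\cdot)_\#r_0$. Define $\vu$ by $\vu(t,X)=\dot X$ near the support of $\vr$, and extend it using a fixed cut-off in $y$. Then $(\vr,\vu)$ is a weak solution of \eqref{eq:EP} with the additional force $\vr\vG$. The equation for $X$ and \eqref{eq:dtphi}, which uses only the continuity equation, give
\begin{equation}\label{eq:forced}
\ddt\intO\Big(\frac12\vr|\vu|^2+\frac12|\nabla\Phi_\vr|^2+\vr V\Big)=-\gamma\intO\vr|\vu|^2+\intO\vr\,\vG\cdot\vu .
\end{equation}
The maps $Y^{-1}$, $\dot Y$ and $\ell_1$ are Lipschitz in space, so $\vu(t)$ has modulus $C(g(s)+s)\le C\omega(s)$ on $\ol\Omega$. Taking $\sigma=0$, we obtain the strong solution of the theorem. From now on $(\vr,\vu)$ denotes the forced solution. It has the same initial data.

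\medskip\noindent\emph{Step 3: the stress.} Put $k(t,x,x')=\sigma(t,x,x')\vr(t,x)\vr(t,x')$ and, following \cite{IK},
\[
\bP(t,x)=\frac12\int_{\R^d}\int_0^1k\big(t,x+sz,x-(1-s)z\big)\,z\otimes z\dd s\dd z .
\]
Since $k$ is symmetric, every $C^1$ field $\varphi$ satisfies
\begin{equation}\label{eq:IK}
\intO\bP:\nabla\varphi=\frac12\iint k\,(x-x')\cdot(\varphi(x)-\varphi(x'))\dd x\dd x'=\intO\vr\,\vG\cdot\varphi .
\end{equation}
The second equality needs only continuity of $\varphi$. The matrix $\bP$ is continuous and non-negative. It is positive definite wherever it is non-zero, because the integrand is then non-zero for an open set of $z$. It is supported within distance $Ch$ of the circle $\{y=y_*\}$, and $\frac12\le\vr\le2$ there if $T$ is small.

Let $\nu=\delta_\vr\otimes\mathcal N\otimes\delta_{\nabla\Phi_\vr}$, where $\mathcal N$ is the Gaussian law with mean $\vu$ and covariance $\bP/\vr$, and $\mathcal N=\delta_{\vu}$ where $\bP=0$. Let all concentration measures vanish. Then $\bS=\vr\vu\otimes\vu+\bP$, and \eqref{eq:cont}--\eqref{eq:poisson} hold by \eqref{eq:IK}.

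\medskip\noindent\emph{Step 4: the energy inequality.} On the support of $\sigma_+$, the distance $|x-x'|$ is comparable to $h$. By scaling, there are constants $c_1,c_2>0$ with
\[
c_1h^{2d+5}\le P(t):=\intO\tr\bP=\frac12\iint k\,|x-x'|^2\le c_2h^{2d+5}.
\]
Consider two particles with $\sigma_+(t,x,x')\ne0$. The function $\ell_1(t)$ is Lipschitz and vanishes at $e_1$. By \eqref{eq:labels}, their angular velocities therefore satisfy $\dot\theta\ge C^{-1}g(h)-Ch$ and $|\dot\theta'|\le Ch$. Also $|y-y'|+|\dot y-\dot y'|\le Ch$ and $h\le\theta'-\theta\le2h$. Differentiating
\[
|x-x'|^2=|y-y'|^2+2y_1y_1'\big(1-\cos(\theta'-\theta)\big)
\]
in time, we obtain
\[
(x-x')\cdot(\vu(x)-\vu(x'))=y_1y_1'\sin(\theta'-\theta)\,(\dot\theta'-\dot\theta)+O(h^2)\le-C^{-1}hg(h)+Ch^2 .
\]
Since $g$ is concave and not Osgood, $g(h)/h\to\infty$ as $h\to0$. So for small $T$ there is $c_3>0$ such that, by \eqref{eq:IK},
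\[
\intO\vr\,\vG\cdot\vu+\gamma P\le-c_3\frac{g(h)}hP .
\]
Combining this with \eqref{eq:forced} and \eqref{eq:h}, we find
\[
\D(\tau)=-\frac12P(\tau)-\int_0^\tau\Big(\intO\vr\,\vG\cdot\vu+\gamma P\Big)\dd t
\ge\Big(\frac{c_1c_3}{(2d+5)\kappa}-\frac{c_2}2\Big)h(\tau)^{2d+5}.
\]
This is non-negative for small $\kappa$, so $\nu$ is a dissipative measure-valued solution. The identities \eqref{eq:id1} would force $\bP=0$, whereas $P(t)>0$ for all $t>0$.

\medskip\noindent\emph{Step 5: weak solutions.} Let $d\in\{2,3\}$. We use the following result of \cite[Sections~1.3 and~3]{CVY}. Let $O$ be an open cube in space-time, and let $\vr>0$, $\vj$ and a positive definite $\bP$ be continuous on $\ol O$. Then there are infinitely many bounded pairs $(\widetilde\vj,\mathbb A)$ vanishing outside $O$, with $\mathbb A$ symmetric and traceless, such that $\Div\widetilde\vj=0$ and $\partial_t\widetilde\vj+\Div\mathbb A=0$ in distributions on the whole space-time, and
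\begin{equation}\label{eq:ci}
\frac{(\vj+\widetilde\vj)\otimes(\vj+\widetilde\vj)}\vr=\frac{\vj\otimes\vj}\vr+\bP+\mathbb A\qquad\text{a.e.\ in }O .
\end{equation}
Up to a null set, the open set $\{\bP\ne0\}\cap\{0<t<T\}$ is a disjoint union of countably many open cubes compactly contained in it. Apply the result on each cube with $\vj=\vr\vu$, and add the perturbations. They are uniformly bounded, by \eqref{eq:ci} and its trace. The density $\vr$ and the momentum $\vj+\widetilde\vj$ then form a bounded weak solution with the same initial data. Its kinetic energy density is $\frac12\tr\bS$, so it satisfies \eqref{eq:energy}. This proves Theorem~\ref{thm:sharp}.\qed

\subsection{Oscillations of the density}

We prove Theorem~\ref{thm:osc}. Let $r_0\ge0$ be smooth, radial, non-zero and supported in $\{\frac34\le|x|\le\frac54\}$. Put $m(\alpha)=\int_0^\alpha r_0(s)s^{d-1}\dd s$. For $\alpha\in[\frac12,\frac32]$ and $|v|\le1$ let $Y(t,\alpha,v)$ solve
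\[
\ddot Y+\gamma\dot Y=m(\alpha)Y^{1-d}-\Big(1+\frac Md\Big)Y,\qquad Y(0)=\alpha,\quad\dot Y(0)=v .
\]
This is the equation of motion of a spherical shell, as long as shells do not cross. The function $Y$ is smooth. For small $T$ and $0<t\le T$ we have $\partial_\alpha Y\ge\frac12$ and $0<\partial_vY\le\frac14$.

Let $Y^k(t,\alpha)=Y(t,\alpha,k^{-1}\sin k\alpha)$. Then $\partial_\alpha Y^k=\partial_\alpha Y+\partial_vY\cos k\alpha\ge\frac14$. After the velocity is cut off in the vacuum, $Y^k$ defines a smooth solution $(\vr^k,\vu^k)$ with
\[
\vr^k(t,Y^k)=\frac{r_0(\alpha)\,\alpha^{d-1}}{(Y^k)^{d-1}\,\partial_\alpha Y^k}.
\]
In the same way $Y(t,\alpha,0)$ defines a smooth solution $(r,\vU)$ with $\vU_0=0$. The sequence $(\vr^k,\vu^k,\nabla\Phi_{\vr^k})$ is uniformly bounded, and $|\vu^k(0)|\le1/k$. We may therefore pass to the limit in the equations and in the energy equality. A subsequence generates a dissipative measure-valued solution $\nu$ with data $(r_0,0)$ and no concentrations. By Theorem~\ref{thm:main}, $\langle\nu;s\rangle=r$.

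For $p>q>0$, the mean value of $(p+q\cos\vartheta)^{-1}$ over a period is $(p^2-q^2)^{-1/2}$. Let $\varsigma_d$ be the area of the unit sphere, and evaluate $Y$ and its derivatives at $v=0$. For $0<t\le T$ we get
\[
\lim_{k\to\infty}\intO(\vr^k)^2
=\varsigma_d\int\frac{r_0^2\,\alpha^{2d-2}\dd\alpha}{Y^{d-1}\sqrt{(\partial_\alpha Y)^2-(\partial_vY)^2}}
>\varsigma_d\int\frac{r_0^2\,\alpha^{2d-2}\dd\alpha}{Y^{d-1}\,\partial_\alpha Y}=\intO r^2 .
\]
Integration in time gives $\int_0^T\!\intO\langle\nu;|s-r|^2\rangle>0$.\qed

\appendix
\section{Appendix: moduli of continuity}

\begin{lemma}\label{lem:mod1}
Let $\omega_0(s)=s\log\frac1s$ for $s\le e^{-1}$, and $\omega_0(s)=e^{-1}$ otherwise. If $\omega$ is an Osgood modulus, then so is $\omega+\omega_0$.
\end{lemma}

\begin{proof}
The function $b(u)=e^{-u}/\omega(e^{-u})$ is non-increasing, and $\int_1^\infty b=\infty$. We have
\[
\int_0^{1/e}\frac{\mathrm ds}{\omega+\omega_0}=\int_1^\infty\frac{\mathrm du}{1/b(u)+u}\ge\frac12\int_1^\infty\min\Big(b(u),\frac1u\Big)\dd u .
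\]
The last integrand is non-increasing. If it were integrable, it would be $o(1/u)$. It would then equal $b(u)$ for large $u$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:mod2}
If $\omega$ is a non-Osgood modulus, then there is a non-Osgood modulus $g\le\omega$, of class $C^{1,1}_{loc}(0,\infty)$, such that $|g^{(i)}(s)|\le Cs^{3/4-i}$ a.e.\ for $i=0,1,2$. In particular, $s\mapsto g(s_+)^2$ is of class $C^{1,1/2}_{loc}(\R)$.
\end{lemma}

\begin{proof}
The modulus $\omega_1=\min(\omega,s^{3/4})$ is not Osgood. Put
\[
g(s)=\int_{1/2}^1\omega_1(us)\frac{\mathrm du}u=\int_{s/2}^s\omega_1(u)\frac{\mathrm du}u .
\]
Then $g$ is a modulus, $\frac12\omega_1\le g\le\omega_1$, and $g'(s)=(\omega_1(s)-\omega_1(s/2))/s$. The bounds follow from $0\le\omega_1'(s)\le\omega_1(s)/s\le s^{-1/4}$. They imply $|(g^2)'|\le Cs^{1/2}$ and $|(g^2)''|\le Cs^{-1/2}$, which gives the last assertion.
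\end{proof}

\end{document}
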